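\documentclass[journal,twoside]{IEEEtran}
\usepackage{cite}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\def\Y{{\mathcal{Y}}}
\def\calV{{\mathcal{V}}}
\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\newcommand{\pa}{\mathrm{pa}}
\DeclareMathOperator{\perc}{perc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Short Proofs for Doeblin and\\ Max-Doeblin Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The max-Doeblin coefficient of $n$ distributions is the total mass of their pointwise maximum. Makur and Singh proved that it equals the least expected number of distinct values in a coupling, provided that the pointwise second maximum has mass at most one. Their proof is a long inclusion-exclusion calculation. We replace it by one observation: the hypothesis says that some probability distribution lies between the maximum and the second maximum, and coupling each of the $n$ distributions maximally to this one is optimal. The same construction yields their formula for $n=3$, and it determines the optimal value in a second regime for every $n$. We also derive their theorem on contraction of Doeblin coefficients over Bayesian networks directly from the definition, without any coupling. All proofs are self-contained and require no additional hypotheses.
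\end{abstract}

\section{Introduction}

The total variation (TV) distance between two distributions can be read off from either their pointwise minimum or their pointwise maximum. For three or more distributions, these two descriptions lead to different quantities. The minimum gives the coefficient used by Doeblin to study the ergodicity of Markov chains \cite{Doeblin1937}, and the maximum gives the exponential of maximal leakage \cite{Issa2020}. It is convenient to define both together with the quantities that lie between them.

\begin{definition}[Doeblin and Max-Doeblin Coefficients]
Let $W$ be a channel whose rows are probability mass functions (PMFs) $P_1,\dots,P_n$ on a finite set $\Y$. For each $y \in \Y$, write $P_{(1)}(y) \geq \dots \geq P_{(n)}(y)$ for the numbers $P_1(y),\dots,P_n(y)$ sorted with multiplicity, and put
\[
\tau_{(k)}(W) \triangleq \sum_{y \in \Y} P_{(k)}(y).
\]
The \emph{Doeblin coefficient} is $\tau(W) \triangleq \tau_{(n)}(W)$, and the \emph{max-Doeblin coefficient} is $\tau_{\max}(W) \triangleq \tau_{(1)}(W)$.
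\end{definition}

Makur and Singh \cite{MS} developed a theory of these coefficients with two principal results. The first, which has by far the longest proof in their paper, is a minimal coupling characterization of $\tau_{\max}$ \cite[Theorem 4]{MS}. We take it as the main theorem. The second is a contraction bound for $\tau$ over Bayesian networks \cite[Theorem 6]{MS}. The purpose of this paper is to prove each of them, at full strength, in a few lines.

\subsection{Related Literature}

The proof of the minimal coupling theorem in \cite{MS} writes down a mixture of $2^n-n$ distributions whose weights are alternating sums over subsets. Its validity and optimality are then checked using five lemmas, among them the maximum-minimums identity and its analogue for the second largest element. A sequel \cite{MSleak} builds on this coupling to bound maximal leakage over networks, and relaxes the hypothesis when $n=4$. We are not aware of a shorter proof in the literature. The network theorem is proved in \cite{MS} by adapting the method of Polyanskiy and Wu \cite{PW}, which in turn refines the bound of Evans and Schulman \cite{ES}. That proof constructs a simultaneously maximal coupling, composes it with a conditional maximal coupling, and finishes by induction. Later work on Doeblin coefficients over general spaces appears in \cite{Curves}.

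The tools used here are classical. Maximal couplings, including those of more than two distributions, are treated in \cite{Thorisson}. Letting several distributions accept or reject one proposal with a shared threshold is one round of the Kleinberg--Tardos rounding scheme \cite{KT}; see also Angel and Spinka \cite{AS}. Coupling every distribution to a common anchor is a familiar device as well. It is discussed in \cite{AS} and by Phan, Flamich, Khisti, and Asoodeh \cite{PFKA}, who also give upper and lower bounds on the least expected number of distinct values. What we add is the choice of anchor, which is in general none of the given distributions and which makes the coupling exactly optimal.

For networks, we split each channel into a part that ignores its input and a remainder. This is Doeblin's minorization, in the form used for regeneration \cite{AN,Nummelin}. Interpreting the first part as a break in the network is standard for broadcasting on trees \cite{EKPS}, and the same splitting is applied to memoryless channels in the proof of \cite[Theorem 7]{MS}. Our observation is that it suffices for arbitrary networks.

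\subsection{Main Contributions}

\begin{enumerate}
\item We prove the minimal coupling theorem for all $n$ from a single rejection step, with no inclusion-exclusion (Theorem~\ref{thm:min}).
\item We use the same step to recover the formula of \cite{MS} for $n=3$, and to find the optimal value for every $n$ when $\tau_{(n-1)} \geq 1$ (Proposition~\ref{prop:general}). Short derivations of the other coupling theorems of \cite{MS} are included (Proposition~\ref{prop:max}).
\item We prove the network theorem without couplings or induction (Theorem~\ref{thm:net}). The argument also removes both side conditions from a leakage bound in \cite{MSleak} (Proposition~\ref{prop:leak}).
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:results} states and discusses the results. The coupling results are proved in Section~\ref{sec:couplings}, and the network results in Section~\ref{sec:networks}. These two sections are independent of each other, and neither relies on a cited result. Section~\ref{sec:conclusion} concludes.

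\subsection{Notation}

All alphabets are finite. We write $[n] = \{1,\dots,n\}$ and $(a)_+ = \max\{a,0\}$. Inequalities between functions are pointwise. The argument $W$ is dropped when it is clear, and $\tau(P_1,\dots,P_n)$ means $\tau(W)$. Since each row of $W$ has mass one,
\begin{equation}\label{eq:basic}
\tau_{(n)} \leq 1 \leq \tau_{(1)}, \qquad \sum_{k=1}^n \tau_{(k)} = n .
\end{equation}
The quantity $\tau_{(2)}$ is denoted $\tau_{\max_2}$ in \cite{MS}.

\section{Main Results and Discussion}\label{sec:results}

\subsection{Minimal Coupling Characterization of Max-Doeblin Coefficient}

Let $n \geq 2$. A \emph{coupling} of $P_1,\dots,P_n$ is a joint law of random variables $Y_1,\dots,Y_n$ with $Y_i \sim P_i$ for each $i$. Define
\[
M(W) \triangleq \min_{\text{couplings}} \; \sum_{y \in \Y} \P\big(\cup_{i=1}^n \{Y_i = y\}\big).
\]
The sum is the expected number of distinct values among $Y_1,\dots,Y_n$.

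\begin{theorem}[Minimal Coupling {\cite[Theorem 4]{MS}}]\label{thm:min}
If $\tau_{(2)}(W) \leq 1$, then
\[
M(W) = \tau_{\max}(W).
\]
Moreover, the minimum is attained by a coupling such that, for every nonempty $S \subseteq [n]$ and every $y \in \Y$,
\begin{equation}\label{eq:inter}
\P(Y_i = y \text{ for all } i \in S) = \min_{i \in S} P_i(y).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proofmin}. Taking $S=[n]$ shows that one coupling attains $\tau$ and $\tau_{\max}$ together, which is \cite[Proposition 2]{MS}.

The idea is to choose a PMF $Q$ with $P_{(2)} \leq Q \leq P_{(1)}$, and to couple each $Y_i$ maximally with one variable $Z \sim Q$. In a maximal coupling of two variables, the less likely of the two events ``equal to $y$'' is contained in the more likely one. Hence $\{Z=y\}$ sits between the most likely of the events $\{Y_i=y\}$ and all the others. The hypothesis $\tau_{(2)} \leq 1$ is exactly the condition for such a $Q$ to exist.

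When the hypothesis fails, $Q$ can instead be placed between a lower pair of consecutive order statistics.

\begin{proposition}[Minimal Coupling in Other Regimes]\label{prop:general}
Every channel $W$ with $n \geq 2$ rows satisfies
\begin{equation}\label{eq:general}
\max\{\tau_{\max},\, 2-\tau\} \leq M(W) \leq 1 + \sum_{k=1}^n (\tau_{(k)}-1)_+ .
\end{equation}
If $\tau_{(n-1)} \geq 1$, then $M(W) = 2-\tau$. If $n=3$, then
\[
M(W) = \tau_{\max} + (\tau_{(2)}-1)_+ .
\]
\end{proposition}

The proof is in Section~\ref{sec:proofgeneral}. The formula for $n=3$ is \cite[Proposition 1]{MS}, where it requires a second construction and a separate lower bound. The formula $M(W)=2-\tau$ settles one case of the question, raised in \cite{MS}, of finding $M(W)$ when $n \geq 4$ and $\tau_{(2)}>1$.

For example, take the $q$-ary symmetric channel with diagonal entries $1-\delta$ and off-diagonal entries $\delta/(q-1)$. Theorem~\ref{thm:min} applies when $\delta \leq 1-1/q$, and otherwise $\tau_{(q-1)}>1$. Thus $M(W) = 1+|q(1-\delta)-1|$ for every $\delta \in [0,1]$. The upper bound in \eqref{eq:general} is not always attained: if $n=4$ and $P_1=P_2$ and $P_3=P_4$ have disjoint supports, it equals $3$, whereas $M(W)=2$.

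\subsection{Maximal and Simultaneously Maximal Couplings}

For completeness, we include the two remaining coupling theorems of \cite{MS}.

\begin{proposition}[Maximal Couplings {\cite[Theorems 2 and 5]{MS}}]\label{prop:max}
\leavevmode
\begin{enumerate}
\item The largest value of $\P(Y_1=\dots=Y_n)$ over couplings of $P_1,\dots,P_n$ is $\tau(W)$. Every maximizer satisfies $\P(Y_1=\dots=Y_n=y) = \min_i P_i(y)$ for all $y$.
\item Any joint PMFs $P_{X_1,Y_1},\dots,P_{X_n,Y_n}$ on a common product alphabet admit a coupling in which all the pairs $(X_i,Y_i)$ agree with probability $\tau(P_{X_1,Y_1},\dots,P_{X_n,Y_n})$, and all the $X_i$ agree with probability $\tau(P_{X_1},\dots,P_{X_n})$.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:proofmax}. Part 1 is classical \cite{Thorisson}. For Part 2 we follow the construction of \cite{MS} and only shorten its verification. Neither part is needed for the network theorem.

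\subsection{Contraction over Bayesian Networks}

Consider a finite directed acyclic graph on a set $\calV$ of random variables, with a parentless source node $X$. Each node $U \neq X$ carries a channel $P_{U|\pa(U)}$ from its parents, and the joint law given $X=x$ is the product of these channels. Put $\tau_U \triangleq \tau(P_{U|\pa(U)})$. For $V \subseteq \calV$, write $U>V$ if $V$ contains neither $U$ nor a descendant of $U$.

Now remove each node $U \neq X$ independently with probability $\tau_U$, and call a directed path \emph{open} if none of its nodes is removed. Let $\perc(V)$ be the probability that some open path leads from $X$ to a node of $V$.

\begin{theorem}[Doeblin Coefficients in Networks {\cite[Theorem 6]{MS}}]\label{thm:net}
If $U \neq X$ and $U>V$, then
\begin{equation}\label{eq:rec}
\tau(P_{V \cup \{U\}|X}) \geq \tau_U\, \tau(P_{V|X}) + (1-\tau_U)\, \tau(P_{V \cup \pa(U)|X}).
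\end{equation}
In addition, every $V \subseteq \calV$ satisfies
\begin{equation}\label{eq:perc}
1-\tau(P_{V|X}) \leq \perc(V).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proofnet}. A path from $X$ to $V$ is \emph{shortcut-free} if no other path from $X$ to $V$ uses only a subset of its nodes.

\begin{corollary}[Path Bound {\cite[Corollary 1]{MS}}]\label{cor:path}
For every $V \subseteq \calV$,
\[
1-\tau(P_{V|X}) \leq \sum_{\pi} \prod_{U \in \pi \setminus \{X\}} (1-\tau_U),
\]
where $\pi$ ranges over the shortcut-free paths from $X$ to $V$.
\end{corollary}

Replacing a minimum by a maximum in the proof of \eqref{eq:rec} gives a bound on maximal leakage.

\begin{proposition}[Max-Doeblin Coefficients in Networks]\label{prop:leak}
Let $U \neq X$ and $U>V$, and put $\sigma_U \triangleq \tau_{\max}(P_{U|\pa(U)})$. Then
\begin{align*}
\tau_{\max}(P_{V \cup \{U\}|X}) \leq{}& \sigma_U\, \tau_{\max}(P_{V|X}) \\
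&- (\sigma_U-1)\, \tau(P_{V \cup \pa(U)|X}).
\end{align*}
\end{proposition}

This inequality is \cite[Corollary 1]{MSleak}, where it is proved assuming $\tau_{(2)}(P_{U|\pa(U)}) \leq 1$ and $\tau_{(2)}(P_{V|X}) \leq 1$. Both assumptions turn out to be unnecessary. Corollary~\ref{cor:path} and Proposition~\ref{prop:leak} are proved in Section~\ref{sec:proofcor}.

\section{Proofs of Coupling Characterizations}\label{sec:couplings}

\subsection{Proof of Theorem~\ref{thm:min}}\label{sec:proofmin}

We start with the usual maximal coupling of two PMFs, carried out $n$ times against the same variable.

\begin{lemma}[Coupling to an Anchor]\label{lem:anchor}
For any PMFs $Q,P_1,\dots,P_n$ on $\Y$, there are random variables $Z \sim Q$ and $Y_i \sim P_i$ such that, for all nonempty $S \subseteq [n]$ and all $y \in \Y$,
\begin{equation}\label{eq:anchor}
\P(Z = Y_i = y \text{ for all } i \in S) = \min\Big\{Q(y), \min_{i \in S} P_i(y)\Big\}.
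\end{equation}
\end{lemma}

\begin{proof}
Draw $Z \sim Q$, and then draw $T$ uniformly from $[0,Q(Z))$. If $T<P_i(Z)$, index $i$ \emph{accepts} and we set $Y_i=Z$. Otherwise, draw $Y_i$ afresh with probabilities proportional to $(P_i-Q)_+$.

The probability that $Z=y$ and all $i \in S$ accept is the right side of \eqref{eq:anchor}. In particular, $i$ rejects with probability
\[
1-\sum_y \min\{Q(y),P_i(y)\} = \sum_y (P_i(y)-Q(y))_+ .
\]
(If this is zero, the fresh draw is never needed.) Therefore
\[
\P(Y_i=y) = \min\{Q(y),P_i(y)\} + (P_i(y)-Q(y))_+ = P_i(y).
\]
Finally, the left side of \eqref{eq:anchor} is at least the probability that $Z=y$ and all $i \in S$ accept, and it cannot exceed $\P(Z=y)$ or any $\P(Y_i=y)$ with $i \in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Every coupling satisfies $\P(\cup_i \{Y_i=y\}) \geq \max_i P_i(y)$, so $M(W) \geq \tau_{\max}$.

Since $\tau_{(2)} \leq 1 \leq \tau_{(1)}$, some convex combination $Q$ of $P_{(2)}$ and $P_{(1)}$ has mass one. Apply Lemma~\ref{lem:anchor} with this $Q$. Fix $y$, and choose $j$ maximizing $P_j(y)$. For every $i \neq j$ we have $P_i(y) \leq Q(y) \leq P_j(y)$, so \eqref{eq:anchor} gives
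\[
\P(Z=Y_i=y) = \P(Y_i=y), \quad \P(Z=Y_j=y) = \P(Z=y).
\]
In other words, up to null events,
\[
\{Y_i=y\} \subseteq \{Z=y\} \subseteq \{Y_j=y\}.
\]
Hence $\P(\cup_i \{Y_i=y\}) = P_j(y) = \max_i P_i(y)$. Summing over $y$ gives $M(W)=\tau_{\max}$.

For \eqref{eq:inter}, the case $|S|=1$ and the inequality ``$\leq$'' follow from the marginals. If $|S| \geq 2$, then $\min_{i \in S} P_i(y) \leq P_{(2)}(y) \leq Q(y)$, so ``$\geq$'' follows from \eqref{eq:anchor}.
\end{proof}

If the fresh draws are made independently, conditioning on the set of accepting indices recovers the mixture of \cite{MS}. The saving comes from introducing $Z$, which makes it unnecessary to compute the mixture weights.

\subsection{Proof of Proposition~\ref{prop:general}}\label{sec:proofgeneral}

Let $N$ be the number of distinct values among $Y_1,\dots,Y_n$. We have already seen that $\E[N] \geq \tau_{\max}$ for every coupling. Also, $N \geq 2$ unless all the $Y_i$ agree, and they agree with probability at most $\sum_y \min_i P_i(y) = \tau$. Hence $\E[N] \geq 2-\tau$.

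By \eqref{eq:basic}, there is $k \in [n-1]$ with $\tau_{(k+1)} \leq 1 \leq \tau_{(k)}$. Apply Lemma~\ref{lem:anchor} with a PMF $Q$ that is a convex combination of $P_{(k+1)}$ and $P_{(k)}$. Since $N \leq 1+|\{i : Y_i \neq Z\}|$,
\begin{align*}
\E[N] &\leq 1+\sum_y \sum_{i=1}^n (P_i(y)-Q(y))_+ \\
&= 1+\sum_y \sum_{j=1}^k (P_{(j)}(y)-Q(y)) = 1+\sum_{j=1}^k (\tau_{(j)}-1).
\end{align*}
By the choice of $k$, this is the upper bound in \eqref{eq:general}.

If $\tau_{(n-1)} \geq 1$, we may take $k=n-1$. By \eqref{eq:basic}, the bound is then $1+(n-\tau)-(n-1) = 2-\tau$, which matches the lower bound. For $n=3$, either $\tau_{(2)} \leq 1$ and Theorem~\ref{thm:min} applies, or $\tau_{(2)}>1$ and $M(W) = 2-\tau = \tau_{\max}+\tau_{(2)}-1$. \qed

\subsection{Proof of Proposition~\ref{prop:max}}\label{sec:proofmax}

\textbf{Part 1:} Every coupling has $\P(Y_1=\dots=Y_n=y) \leq \min_i P_i(y)$. Lemma~\ref{lem:anchor} with $Q=P_1$ and $S=[n]$ attains this bound for all $y$ at once.

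\textbf{Part 2:} Let $m \triangleq \min_i P_{X_i,Y_i}$, let $c$ be its mass, and let $c' \triangleq \tau(P_{X_1},\dots,P_{X_n})$. If $c=1$, the PMFs coincide and the claim is clear. Otherwise put $R_i \triangleq (P_{X_i,Y_i}-m)/(1-c)$. The first marginals of the $R_i$ arise from the $P_{X_i}$ by subtracting one common function of mass $c$ and rescaling, so their Doeblin coefficient is $(c'-c)/(1-c)$.

With probability $c$, give all the pairs a common value drawn from $m/c$. Otherwise, draw the $X_i$ from a maximal coupling of the first marginals of the $R_i$, and draw each $Y_i$ from the conditional law of $R_i$ given $X_i$. The $i$th pair has law $m+(1-c)R_i = P_{X_i,Y_i}$. The pairs agree with probability at least $c$, and the $X_i$ agree with probability $c+(c'-c)=c'$. By Part 1, the first probability cannot exceed $c$. \qed

\section{Proofs of Bounds over Bayesian Networks}\label{sec:networks}

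\subsection{Proof of Theorem~\ref{thm:net}}\label{sec:proofnet}

For each $U \neq X$, subtract from $P_{U|\pa(U)}(u|a)$ its minimum over the parent values $a$. This minimum has total mass $\tau_U$, so
\begin{equation}\label{eq:split}
P_{U|\pa(U)}(u|a) = \tau_U\, \nu_U(u) + (1-\tau_U)\, K_U(u|a)
\end{equation}
for a PMF $\nu_U$ and a channel $K_U$ (chosen arbitrarily if the corresponding weight is zero). Both assertions follow by substituting \eqref{eq:split} into the joint law.

\textbf{Part 1 (substitution at one node):} Write $P(v,a|x)$ for the law of $(V,\pa(U))$ given $X=x$, and similarly $P(v|x)$ and $P(v,u|x)$. If $V$ and $\pa(U)$ overlap, inconsistent pairs $(v,a)$ have probability zero and do not affect $\tau$. Since $U>V$, there is a topological order in which $X$ and $V$ precede $U$. Thus
\begin{equation}\label{eq:markov}
P(v,u|x) = \sum_a P(v,a|x)\, P_{U|\pa(U)}(u|a).
\end{equation}
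Substituting \eqref{eq:split} and minimizing term by term gives
\begin{align*}
\min_x P(v,u|x) \geq{}& \tau_U\, \nu_U(u) \min_x P(v|x) \\
&+ (1-\tau_U) \sum_a K_U(u|a) \min_x P(v,a|x).
\end{align*}
Summing over $u$ and $v$ yields \eqref{eq:rec}.

\textbf{Part 2 (substitution at all nodes):} Expanding the product of \eqref{eq:split} over all $U \neq X$ and taking the marginal on $V$ gives
\[
P(v|x) = \sum_{S \subseteq \calV \setminus \{X\}} p(S)\, P^S(v|x).
\]
Here $p(S)$ is the probability that $S$ is the set of removed nodes, and $P^S$ is the network that uses $\nu_U$ for $U \in S$ and $K_U$ elsewhere. In $P^S$, the nodes of $S$ have no parents.

Call $S$ \emph{blocking} if it meets every path from $X$ to $V$. For such $S$, the source is neither in $V$ nor an ancestor of $V$ in $P^S$. The law of $V$ is determined by the channels at $V$ and its ancestors, so $P^S(v|x) = P^S(v)$ does not depend on $x$. Discarding the other terms,
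\begin{align*}
\tau(P_{V|X}) &\geq \sum_v \sum_{S \text{ blocking}} p(S)\, P^S(v) \\
&= \sum_{S \text{ blocking}} p(S) = 1-\perc(V),
\end{align*}
which is \eqref{eq:perc}. \qed

\subsection{Proofs of Corollary~\ref{cor:path} and Proposition~\ref{prop:leak}}\label{sec:proofcor}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
If there is an open path from $X$ to $V$, then one with the fewest nodes is shortcut-free. A given path $\pi$ is open with probability $\prod_{U \in \pi \setminus \{X\}} (1-\tau_U)$. Apply the union bound to \eqref{eq:perc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leak}]
Let $h(u) \triangleq \max_a P_{U|\pa(U)}(u|a)$ and $D(u|a) \triangleq h(u)-P_{U|\pa(U)}(u|a) \geq 0$. Then $\sum_u h(u) = \sigma_U$, and $\sum_u D(u|a) = \sigma_U-1$ for every $a$. By \eqref{eq:markov},
\begin{align*}
\max_x P(v,u|x) \leq{}& h(u) \max_x P(v|x) \\
&- \sum_a D(u|a) \min_x P(v,a|x).
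\end{align*}
Sum over $u$ and $v$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The minimal coupling theorem of \cite{MS} follows from choosing a PMF between the two largest order statistics and coupling every distribution to it. The network theorem follows from splitting each channel at its pointwise minimum. The first idea also determines $M(W)$ when $\tau_{(n-1)} \geq 1$. It does not determine $M(W)$ in the range $\tau_{(n-1)}<1<\tau_{(2)}$, which arises only for $n \geq 4$; see \cite{MSleak} for a partial result there when $n=4$. It would be interesting to know whether couplings with several anchors are optimal in that range.

\end{document}
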